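\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newcommand{\OPT}{\mathsf{OPT}}
\newcommand{\LP}{\mathsf{LP}}
\newcommand{\E}{\mathbb E}
\newcommand{\eps}{\varepsilon}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\title{An $\widetilde O(\log m)$-Competitive Algorithm for Online Set Cover\\
with Bounded Hereditary Integrality Gap}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The $O(\log m\log n)$ competitive ratio for online set cover with $m$ sets and $n$ elements is nearly optimal, even with randomization and unlimited computation. We show that the second logarithm is needed only if some sub-instance has a large \emph{offline} integrality gap. Let $g$ be the largest integrality gap of a sub-instance, and let $d$ be the VC-dimension. We give a randomized polynomial-time algorithm for weighted online set cover with competitive ratio $O(gd\log m\log\log m)$. It needs no advance knowledge of $g$, $d$, or the elements. Every hereditary class of set systems with constant integrality gap therefore has competitive ratio $O(\log m\log\log m)$, whereas $\Omega(\log m)$ is necessary already for $g=1$. Offline, the method gives a polynomial-time $O(g)$-approximation for every set cover instance.

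We also address two questions of Doron-Arad and Naor on arbitrary unweighted instances. The nearly optimal ratio $\widetilde O(\sqrt m)$ can be attained in $\mathrm{poly}(m)$ time per request, and in random order it can be attained with polynomial memory as well.
\end{abstract}

\section{Introduction}

In online set cover there are $m$ sets with positive costs, and elements arrive one at a time. Each element must be covered on arrival, and purchases cannot be undone. Alon, Awerbuch, Azar, Buchbinder, and Naor~\cite{AAABN09} obtained a competitive ratio of $O(\log m\log n)$, where $n$ is the number of elements. The first factor pays for solving the linear programming relaxation online, and the second pays for rounding it.

For two decades, the case for the second factor against randomized algorithms rested on computational hardness~\cite{Korman04}. Doron-Arad and Naor~\cite{DN26} asked whether unlimited computation permits a ratio of $O(\log m)$. They proved that it does not: on the system containing all $2^m-1$ possible elements, the ratio is $\Omega(\sqrt m)$. Levin~\cite{Levin26} then proved an unconditional lower bound of $\Omega\bigl(\frac{\log m\log n}{\log\log m+\log\log n}\bigr)$ for $\log^2n\le m\le2^n$. Any substantial improvement must therefore use some property of the set system.

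Offline, the usual measure of the difficulty of rounding is the integrality gap, and many covering problems have a constant gap. An offline rounding procedure does not by itself give an online one, because successive calls may return unrelated covers. Online improvements have instead been obtained for specific structures. Examples include hitting half-planes and unit disks~\cite{ES14} and weighted tree augmentation~\cite{NUW22}. The closest result to ours is due to Bhore, Gupta, and Kumar~\cite{BGK26}, who obtained a ratio of $O(\log m\log\log m)$ for systems of linear shallow-cell complexity. We ask whether such structural assumptions are needed at all.

\begin{question}\label{q:main}
\emph{Suppose we know only that all sub-instances of a set cover instance have constant integrality gap. Can we achieve a competitive ratio close to $O(\log m)$?}
\end{question}

This promise says that good covers exist, but gives no way to find them. Even offline, it is not evident that it should help a polynomial-time algorithm.

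\subsection{Our Results}

The \emph{hereditary integrality gap} $g$ of an instance is the largest integrality gap obtainable by deleting sets and elements. Let $g^\star$ be the maximum of $g$ over all cost vectors, let $d$ be the VC-dimension, and let $\LP$ be the fractional optimum. Section~\ref{sec:prelim} gives formal definitions and shows that $d\le4g^\star$, and that $d\le4g$ for unit costs. Our main result answers Question~\ref{q:main} positively.

\begin{theorem}\label{thm:main}
There is a randomized polynomial-time algorithm for weighted online set cover whose expected cost against an oblivious adversary is
\[
O\bigl(\log m\cdot\min\{gd\log\log m,\ \log(2n)\}\bigr)\cdot\LP.
\]
The algorithm knows only the $m$ costs in advance. In particular, its competitive ratio is $O\bigl((g^\star)^2\log m\log\log m\bigr)$, and $O(g^2\log m\log\log m)$ for unit costs.
\end{theorem}

The standard $\Omega(\log m)$ randomized lower bound~\cite{AAABN06,Korman04} already holds for laminar systems, which have $g^\star=1$. Thus, for constant gap, the theorem is optimal up to the factor $\log\log m$.

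\paragraph{Implications.}
Each hereditary bound on an integrality gap now gives a competitive ratio, always for the same algorithm. For example, the ratio is $O(\log m\log\log m)$ in all of the following cases:
\begin{itemize}
\item balanced incidence matrices, which have $g^\star=1$~\cite{Berge72} and include all totally unimodular $0/1$ matrices;
\item systems of linear shallow-cell complexity, which have $g^\star=O(1)$ by quasi-uniform sampling~\cite{Varadarajan10,CGKS12}, so that we recover the bound of~\cite{BGK26};
\item multicut in trees~\cite{GVY97} and discrete weighted guarding of $1.5$-dimensional terrains~\cite{EKMMS11}.
\end{itemize}
For balanced matrices, we know of no earlier bound better than the $O(\log^2m)$ given by~\cite{AAABN09}.

\paragraph{Offline set cover.}
Without the online constraint, we lose only a constant over the gap.

\begin{theorem}\label{thm:offline}
There is a randomized polynomial-time algorithm that, given any weighted set cover instance, returns a cover of expected cost $O(g)\cdot\LP$.
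\end{theorem}

Consequently, even a nonconstructive bound on the hereditary gap gives an approximation algorithm of the same order. This is a covering analogue of Bansal's algorithm for hereditary discrepancy~\cite{Bansal10}, with no logarithmic loss. Unlike the reduction of Br\"onnimann and Goodrich~\cite{BG95}, it does not require a subroutine that finds small $\eps$-nets.

\paragraph{Polynomial time.}
The lower-bound system of~\cite{DN26} has $g=\Omega(m)$. For such systems, the ratio $\widetilde O(\sqrt m)$ is attained by Korman's exponential-time algorithm~\cite{Korman04}. Doron-Arad and Naor asked whether a lower bound beyond $\sqrt m$ holds when time per request is polynomial but memory is unrestricted. We show that any such improvement is at most logarithmic.

\begin{theorem}\label{thm:time}
Unweighted online set cover has a randomized algorithm with $\mathrm{poly}(m)$ worst-case time per request and competitive ratio $O(\min\{\OPT\log^2m,\sqrt m\log m\})$.
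\end{theorem}

\paragraph{Random order and bounded space.}
With $\mathrm{poly}(m)$ memory, the ratio in adversarial order is $\Omega(m/\log m)$~\cite{DN26}. That paper asked whether this remains true in random order. It does not, as long as the algorithm has room to count the requests. Without element copies, this takes only $m$ bits.

\begin{theorem}\label{thm:space}
Unweighted online set cover with $n$ requests in random order has a randomized algorithm with $\mathrm{poly}(m)+O(\log n)$ bits of memory and competitive ratio $O(\min\{\OPT\log^2m,\sqrt m\log m\})$.
\end{theorem}

\subsection{Our Techniques}

Let $x$ be a fractional cover, and sample each set with probability about $Kx_i$. Covering every element this way may require $K\approx\log n$. We show that $K=O(g)$ suffices to make the uncovered elements \emph{cheap}: their expected fractional optimum is a small fraction of the cost of $x$. We can then solve a new LP and repeat, in the spirit of iterative randomized rounding~\cite{BGRS13}.

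The hereditary gap is used only in the analysis, where we apply it to the sample itself. The sample has a small subfamily $H$ covering every element that lies in at least $K/2$ sampled sets. Thus every element missed by $H$ is unusually poorly sampled. But a small subfamily says little about the rest of a sample, so it cannot identify many poorly sampled regions. This is the principle of sample compression~\cite{LW86}.

Costs create a difficulty, since many cheap members of $H$ could encode which expensive sets were sampled. We avoid this by resampling one cost class at a time, from cheapest to most expensive. Conditional resampling is also central to the proof of the spread lemma in~\cite{MNSZ22}.

\paragraph{The online setting.}
An arriving element can use only the fractional mass that already exists, while $H$ may cover it with mass created later. Truncating each element at its arrival time does not give a sub-instance, so the preceding argument does not apply directly.

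Elements that eventually receive much more mass are cheap to cover. Suppose that the other elements missed by the online sample are expensive. LP duality gives a large packing of them, from which we extract tuples with small codegrees. We then take a very sparse second sample, as in the Clarkson--Shor method~\cite{CS89}, and keep elements for which exactly a chosen tuple survives. This removes their future mass and gives a true sub-instance. A second-moment calculation shows that this sub-instance violates the offline statement.

\paragraph{Time and space.}
For Theorems~\ref{thm:time} and~\ref{thm:space} we start from Korman's rule of buying a random surviving candidate cover~\cite{Korman04}. We test each candidate on only a small fraction of the requests. The purchased candidates then miss some requests, but only $m^{O(\OPT)}$ of them. An $O(\log m\log n)$-competitive algorithm handles these at low cost.

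\paragraph{Organization.}
Section~\ref{sec:prelim} fixes notation and states the known results that we use. Section~\ref{sec:sampling} proves the sampling lemmas. Section~\ref{sec:algorithms} gives the algorithms, and Section~\ref{sec:discussion} lists what remains open.

\section{Preliminaries}\label{sec:prelim}

The sets are indexed by $[m]$ and have costs $c_i>0$. We assume $m\ge16$. An element is identified with its incidence pattern $e\subseteq[m]$, so $X\subseteq[m]$ covers $e$ exactly when $X\cap e\ne\emptyset$. We write $c(X)=\sum_{i\in X}c_i$, and, for a vector $x\ge0$, $x(e)=\sum_{i\in e}x_i$ and $c(x)=\sum_ic_ix_i$. A \emph{fractional cover} of a collection $E$ of elements satisfies $x(e)\ge1$ for all $e\in E$. The minimum cost of a fractional cover is $\LP(E)$. By duality, $\LP(E)$ is also the maximum of $|y|:=\sum_ey_e$ over all \emph{packings}, that is, vectors $y\ge0$ on $E$ with $\sum_{e\ni i}y_e\le c_i$ for each $i$.

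\begin{definition}
A \emph{sub-instance} is obtained by choosing $I\subseteq[m]$ and a nonempty collection of elements that all meet $I$, and allowing only the sets in $I$. The \emph{hereditary integrality gap} $g$ is the maximum of $\OPT/\LP$ over sub-instances. The \emph{VC-dimension} $d$ is the largest size of an $I\subseteq[m]$ such that every subset of $I$ equals $e\cap I$ for some element $e$. If this size is zero, we put $d=1$.
\end{definition}

Online, it suffices to measure both parameters on the requested elements. Duplicating a set, at the same cost, changes neither parameter.

To see that $d\le4g$ for unit costs, take $I$ as in the definition of $d$ and keep the elements with $|e\cap I|=\lceil d/2\rceil$. This sub-instance has $\LP\le2$ and $\OPT>d/2$. It follows that $d\le4g^\star$ in general.

\paragraph{Known results.}
We use the following three facts.
\begin{enumerate}
\item[(F1)] A deterministic polynomial-time online algorithm maintains a nondecreasing fractional cover of the requests with cost at most $\alpha\cdot\LP$, where $1\le\alpha=O(\log m)$~\cite{BN09}.
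\item[(F2)] A family of VC-dimension at most $D\ge1$ has at most $(\mathrm e t/D)^D$ distinct intersections with any set of $t\ge D$ points (the Sauer--Shelah lemma).
\item[(F3)] Fix such a family, a distribution on its points, and $0<\eps\le1/2$. The probability that $t$ independent points miss some member of measure at least $\eps$ is at most $\exp(CD\log(1/\eps)-\eps t/C)$, for an absolute constant $C$ (the $\eps$-net theorem~\cite{HW87,BEHW89}).
\end{enumerate}

\paragraph{Models and notation.}
Request sequences are finite and fixed before the algorithm makes its random choices. In the random-order model, a fixed collection of requests is permuted uniformly. Running times refer to a random-access machine with $\mathrm{poly}(m)$-bit words. Logarithms are natural unless a base is shown, $(a)_+=\max\{a,0\}$, and $C_0,C_1,C_2$ are absolute constants.

\section{The Sampling Lemmas}\label{sec:sampling}

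\paragraph{Resampling.}
The first lemma places a cheap part of a random sample inside a second sample. Seeing the second sample gives little evidence that any set is absent from the first.

\begin{lemma}\label{lem:resample}
Let $P\subseteq[m]$ contain each $i$ independently with probability $p_i$. Let $H=H(P)\subseteq P$ be any function of $P$, and let $0<\eta\le1/10$. There is a random set $R$, coupled with $P$, such that $R$ has the same distribution as $P$, $H\subseteq R$ always, and
\[
\E\sum_ic_i\Bigl(\tfrac34p_i-\Pr[i\in P\mid R]\Bigr)_+
\le400\Bigl(\log(1/\eta)\,\E c(H)+2\eta\,\E c(P)\Bigr).
\]
\end{lemma}

\begin{proof}
Put $\gamma_j=2^{-j}\max_ic_i$. Partition $[m]$ into classes $I_j=\{i:\gamma_j/2<c_i\le\gamma_j\}$, for $0\le j\le h$. Write $I_{\le j}=I_0\cup\dots\cup I_j$ and $H_j=H\cap I_{\le j}$. Throughout, $H$ is computed from the original set $P$.

\emph{The coupling.} Set $P^{(h+1)}=P$. For $j=h,h-1,\dots,0$, define
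\[
F_j=\bigl(P^{(j+1)}\setminus I_j,\ H_j\bigr).
\]
Obtain $P^{(j)}$ from $P^{(j+1)}$ by replacing its part in $I_j$ with a fresh draw from the conditional distribution of $P\cap I_j$ given $(P\setminus I_j,H_j)$, evaluated at $F_j$. Let $R=P^{(0)}$.

Suppose $(P^{(j+1)},H_j)$ is distributed as $(P,H_j)$, which is true for $j=h$. Conditional resampling preserves this distribution, so $(P^{(j)},H_j)$ is also distributed as $(P,H_j)$. Since $H_{j-1}$ is a function of $H_j$, the induction continues. In particular, $R$ is distributed as $P$. Also $H_j\subseteq P^{(j)}$, and class $I_j$ is not changed again, so $H\subseteq R$.

Fix $j$. Step $j$ and all subsequent steps use only $F_j$ and fresh randomness. Hence $R$ and $P\cap I_j=P^{(j+1)}\cap I_j$ are conditionally independent given $F_j$. Define
\[
B(F_j)=\{i\in I_j:\Pr[i\in P\mid F_j]<\tfrac34p_i\},
\]
and put $B=\emptyset$ on arguments of probability zero. For $i\in I_j$ we have $\Pr[i\in P\mid R]=\E[\Pr[i\in P\mid F_j]\mid R]$. Jensen's inequality therefore gives
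\begin{equation}\label{eq:deficit}
\E\sum_{i\in I_j}\Bigl(\tfrac34p_i-\Pr[i\in P\mid R]\Bigr)_+\le\beta_j:=\E\,p(B(F_j)).
\end{equation}

\emph{The compression bound.} For $T\subseteq P\cap I_{\le j}$, define
\[
Z(P,T)=0.085\,p(B)-0.1\,|P\cap B|,\qquad\text{where }B=B(P\setminus I_j,T).
\]
Recall that $(P^{(j+1)},H_j)$ is distributed as $(P,H_j)$. Thus, for $T=H_j$, we have $\E p(B)=\beta_j$ and $\E|P\cap B|\le\frac34\beta_j$. Consequently,
\begin{equation}\label{eq:Z}
\E Z(P,H_j)\ge\beta_j/100.
\end{equation}

Now instead form $T$ by keeping each member of $P\cap I_{\le j}$ independently with probability $\eta$. Given $(P\setminus I_j,T)$, the set $B$ is fixed, and the events $i\in P$ for $i\in I_j$ are independent with probabilities at least $(1-\eta)p_i\ge0.9p_i$. Since $0.9(1-\exp(-0.1))>0.085$, we get $\E\exp Z(P,T)\le1$. Keeping only the outcome $T=H_j$ in this expectation yields
\[
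\E\Bigl[\eta^{|H_j|}(1-\eta)^{|P\cap I_{\le j}|}\exp Z(P,H_j)\Bigr]\le1.
\]
By Jensen's inequality, \eqref{eq:Z}, and $-\log(1-\eta)\le2\eta$,
\[
\beta_j\le100\bigl(\log(1/\eta)\,\E|H_j|+2\eta\,\E|P\cap I_{\le j}|\bigr).
\]
Multiply by $\gamma_j$ and sum over $j$. On the right, an index $i\in I_a$ is counted with total weight $\sum_{j\ge a}\gamma_j\le4c_i$. Together with \eqref{eq:deficit}, this proves the lemma.
\end{proof}

\paragraph{Shrinking the fractional optimum.}
The next lemma is the only place where we use the existence of good integral covers.

\begin{lemma}\label{lem:shrink}
Let $x$ be a fractional cover of an instance with hereditary integrality gap at most $g$, and let $K\ge C_0g$. Let $R$ contain each $i$ independently with probability $p_i=\min\{1,Kx_i\}$. The elements missed by $R$ have a fractional cover $x'=x'(R)$ satisfying
\[
x'\le3x\qquad\text{and}\qquad\E c(x')\le c(x)/40.
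\]
\end{lemma}

\begin{proof}
Draw $P$ with inclusion probabilities $p_i$. Consider the sub-instance with sets $P$ and with the elements satisfying $|e\cap P|\ge K/2$. Giving weight $2/K$ to every set is feasible. Hence these elements have a cover $H(P)\subseteq P$ of cost at most $2g\,c(P)/K$; take $H=\emptyset$ if there are no such elements. We have $\E c(P)\le Kc(x)$ and $\E c(H)\le2g\,c(x)$.

Couple $R$ with $P$ by Lemma~\ref{lem:resample}, using $\eta=g/K$, and define
\[
x'_i=\frac4K\Bigl(\tfrac34p_i-\Pr[i\in P\mid R]\Bigr)_+\le3x_i.
\]
Suppose $R$ misses $e$. Then $p_i<1$ for all $i\in e$, so $p(e)\ge K$. Moreover, $H\subseteq R$ misses $e$, so $|e\cap P|<K/2$ with conditional probability one. Therefore
\[
x'(e)\ge\frac4K\Bigl(\frac{3K}4-\frac K2\Bigr)=1.
\]
Finally, Lemma~\ref{lem:resample} gives $\E c(x')\le3200\,\eta(1+\log(1/\eta))\,c(x)$. This is at most $c(x)/40$ when $C_0$ is large enough.
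\end{proof}

\paragraph{Sets containing many prescribed tuples.}
For the online analysis we also need the following extension of the $\eps$-net theorem. Its proof uses Dudley's packing argument~\cite{Dudley78}.

\begin{lemma}\label{lem:tuples}
Let $\mathcal A$ be a family of $s$-subsets of a finite ground set, with VC-dimension at most $D\ge1$. Let $1\le r\le2k\le s$ be integers and let $\Lambda\ge2$. Fix a family $\mathcal D$ of at most $\Lambda^r\binom sr$ subsets of size $r$. Call $A\in\mathcal A$ \emph{heavy} if it contains at least $\bigl(\frac r{60k}\bigr)^r\binom sr$ members of $\mathcal D$.

Let $R$ contain each point independently with probability $1-\exp(-K/(2s))$, where $K\ge C_1kD\log(k\Lambda)$. Then $R$ misses some heavy set with probability at most $\Lambda^{-r}$.
\end{lemma}

\begin{proof}
Put $b=r/(60k)$. Choose a maximal family $\mathcal A_0$ of heavy sets whose pairwise intersections have size at most $bs/2$. We first bound $\nu=|\mathcal A_0|$, and may assume for this purpose that $\nu\ge3$.

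The intersection of two members of $\mathcal A_0$ contains at most $(b/2)^r\binom sr$ subsets of size $r$. Hence a uniform member of $\mathcal D$ lies in the first but not in the second with probability at least $\delta=\frac12(b/\Lambda)^r$. By a union bound, some $t=\lceil2\log\nu/\delta\rceil$ members of $\mathcal D$ distinguish all pairs. The sets in $\mathcal A_0$ thus have distinct intersections with a set of at most $rt$ points. By (F2), $u=(\log\nu)/D$ satisfies either $u\le1$ or $\exp(u)\le3\mathrm e ru/\delta$. It follows that
\[
\log\nu=O(D\log(r/\delta))=O(Dr\log(k\Lambda)).
\]

By maximality, each heavy set meets some $A_0\in\mathcal A_0$ in more than $bs/2$ points. For fixed $A_0$, we can generate $R\cap A_0$ by drawing a Poisson number of uniform points of $A_0$, with mean $K/2$. There are at least $K/4$ draws except with probability $\exp(-K/16)$. Apply (F3) with $\eps=b/2$, and take a union bound over $\mathcal A_0$. The probability of missing a heavy set is at most
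\[
\exp\bigl(O(Dr\log(k\Lambda))-\Omega(Kr/k)\bigr),
\]
which is at most $\Lambda^{-r}$ for large enough $C_1$.
\end{proof}

\section{The Algorithms}\label{sec:algorithms}

The offline result follows directly from Lemma~\ref{lem:shrink}.

\begin{proof}[Proof of Theorem~\ref{thm:offline}]
In round $j=1,2,\dots$, compute an optimal fractional cover $x$ of the remaining elements, and let $L_j$ be its cost. Buy each set independently with probability $\min\{1,2^jx_i\}$. Every remaining element has a set with $x_i\ge1/m$, so the algorithm ends within $\lceil\log_2m\rceil$ rounds. We always have $L_{j+1}\le L_j$. Once $2^j\ge C_0g$, Lemma~\ref{lem:shrink} gives $\E L_{j+1}\le\E L_j/40$. The expected cost is thus at most $\sum_j2^j\E L_j=O(g)L_1$.
\end{proof}

We next prove the online counterpart of Lemma~\ref{lem:shrink}. Fix requests $e_1,e_2,\dots$ and vectors $0\le x^1\le x^2\le\cdots$ with $x^t(e_t)\ge1$. Let $x$ be the last vector. Give the sets independent exponential thresholds $\theta_i$ of mean one. Request $e_t$ \emph{escapes at rate $K$} if $Kx^t_i<\theta_i$ for every $i\in e_t$.

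\begin{lemma}\label{lem:online}
Let $M\ge2$ and $K\ge C_2gd\log(gM)$. The collection $E'$ of requests that escape at rate $K$ satisfies $\E\,\LP(E')\le4c(x)/M$.
\end{lemma}

\begin{proof}
Set
\[
k=\lceil2C_0g\rceil,\qquad s=m+2k,\qquad\Lambda=2k(64k^2M^2)^2.
\]

\emph{Tokens.} Create a token $z=(i,a)$, of cost $c(z)=c_i$, when $x_i^t$ first reaches $a/(2s)$, for each positive integer $a$. Order tokens by creation time, breaking ties arbitrarily, and put
\[
V=\frac1s\sum_zc(z)\le2c(x).
\]
For a request $e$, let $N_e$ consist of all tokens ever created for sets in $e$. At least $2s-m\ge s$ of them exist when $e$ is served. Let $A_e$ be the first $s$ tokens of $N_e$. Each $A_e$ is the intersection of $N_e$ with an initial segment of the order. By (F2), these sets have at most $(t+1)(\mathrm e t/d)^d$ intersections with any $t\ge d$ tokens. Their VC-dimension is therefore $O(d)$.

View $\theta_i$ as the first point of a unit-rate Poisson process. Put token $(i,a)$ in $R$ if this process has a point in $\bigl(\frac{(a-1)K}{2s},\frac{aK}{2s}\bigr]$. Tokens then belong to $R$ independently with probability $1-\exp(-K/(2s))$. If $e$ escapes, then $A_e\cap R=\emptyset$.

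Call $e$ \emph{shallow} if $|N_e|\le Ms$. Giving each token weight $1/(Ms)$ fractionally covers all other requests at cost $V/M$. Let $y(R)$ be an optimal packing of the shallow requests with $A_e\cap R=\emptyset$, and let $\bar y=\E y(R)$. It suffices to prove $|\bar y|\le V/M$. Suppose, for a contradiction, that $|\bar y|>V/M$.

\begin{claim}\label{claim:weights}
There are weights $w(e,T)\ge0$, of total weight $|w|>0$, on pairs consisting of a shallow request $e$ and a $k$-subset $T\subseteq A_e$, with the following properties. Write $w(J)$ for the total weight of pairs with $J\subseteq T$, and $w(z)=w(\{z\})$. Then
\begin{align}
w(J)&\le(2k/s)^{|J|}\Lambda^{1-|J|}c(z)&&\text{whenever }z\in J,\label{eq:codegree}\\
w(z)&\ge c(z)/(4Ms)&&\text{whenever }w(z)>0.\label{eq:degree}
\end{align}
\end{claim}

\begin{proof}
Write $\bar y(J)=\sum_{e:J\subseteq A_e}\bar y_e$. For a token $z$ and $1\le r<2k$, define
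\[
\mathcal D_r(z)=\{I:\ |I|=r,\ z\notin I,\ \bar y(I\cup\{z\})>c(z)\Lambda^{-r}\}.
\]
Since $\bar y$ is a packing, the sum of $\bar y(I\cup\{z\})$ over all $r$-sets $I\not\ni z$ is at most $c(z)\binom sr$. Thus $|\mathcal D_r(z)|\le\Lambda^r\binom sr$. These families do not depend on the outcome of $R$.

Call $z\in A_e$ \emph{crowded in $e$} if $A_e$ is heavy for some $\mathcal D_r(z)$, in the sense of Lemma~\ref{lem:tuples}. That lemma applies when $C_2$ is large enough. For fixed $z$, the probability that $R$ misses some $A_e$ in which $z$ is crowded is at most $\sum_{r\ge1}\Lambda^{-r}\le1/(9M)$. The packing $y(R)$ is supported on requests with $A_e\cap R=\emptyset$, and puts load at most $c(z)$ on $z$. Consequently,
\[
\sum_{e:\ z\text{ crowded in }e}\bar y_e\le\frac{c(z)}{9M}.
\]
Choose $e$ with probability $\bar y_e/|\bar y|$. Summing the last inequality over $z$ shows that a uniform token of $A_e$ is crowded with probability at most $V/(9M|\bar y|)\le1/9$.

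Choose a uniform $2k$-subset $U\subseteq A_e$. Simultaneously delete every $z\in U$ that is crowded in $e$, or for which $U$ contains a member of some $\mathcal D_r(z)$. Conditioned on $e$ and on $z\in U$, an uncrowded token $z$ is deleted with probability at most
\[
\sum_{r=1}^{2k-1}\Bigl(\frac r{60k}\Bigr)^r\binom sr\Bigl(\frac{2k}s\Bigr)^r
\le\sum_{r\ge1}(\mathrm e/30)^r\le\frac19.
\]
The expected fraction deleted is at most $2/9$. By Markov's inequality, at least $k$ tokens remain with probability at least $1/2$. In that case, output $(e,T)$, where $T$ consists of the first $k$ remaining tokens. Let $w(e,T)$ be $|\bar y|$ times the probability of this output. Then $|w|>V/(2M)$.

For every $J$ we have $w(J)\le(2k/s)^{|J|}\bar y(J)$. If $w(J)>0$ and $z\in J$, then $\bar y(J)\le c(z)\Lambda^{1-|J|}$. For $|J|=1$ this is the packing constraint, and otherwise it follows from the deletion rule. This proves \eqref{eq:codegree}.

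Finally, while some token $z$ violates \eqref{eq:degree}, set the weights of all pairs containing $z$ to zero. Each token is processed at most once, so the total loss is at most $V/(4M)$. Positive weight remains, and \eqref{eq:codegree} is preserved.
\end{proof}

\emph{A sub-instance that violates Lemma~\ref{lem:shrink}.} Let $\sigma=1/(4kM)$ and $q_z=\sigma w(z)/c(z)$. By Claim~\ref{claim:weights},
\begin{equation}\label{eq:q}
\frac1{16kM^2s}\le q_z\le\frac1{2Ms}\qquad\text{whenever }w(z)>0.
\end{equation}
Let $Q$ contain each token independently with probability $q_z$. Then $\E c(Q)=\sigma k|w|$. Let $R'$ contain each token of $Q$ independently with probability $1/2$.

Given $Q$, consider the instance with one set for each token of $Q$ and with the requests satisfying $|N_e\cap Q|=k$. Up to duplicated sets, it is a sub-instance of the original instance. The constant vector $1/k$ is a fractional cover. Lemma~\ref{lem:shrink}, at rate $k/2$, gives a fractional cover $x'$ of its elements missed by $R'$, with $x'_z\le3/k$. Extend $x'$ by zero outside $Q$. Averaging over $Q$, we obtain
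\begin{equation}\label{eq:cover}
\E\sum_zc(z)(x'_z)^2\le\frac3k\cdot\frac{\E c(Q)}{40k}=\frac{3\sigma|w|}{40k}.
\end{equation}

Call a pair $(e,T)$ of positive weight \emph{active} if $N_e\cap Q=T$ and $T\cap R'=\emptyset$. Define
\[
Y(e,T)=\mathbf1[(e,T)\text{ is active}]\cdot\sigma w(e,T)\prod_{z\in T}\frac2{q_z},
\qquad\ell(z)=\sum_{(e,T):\,z\in T}Y(e,T).
\]
Since $e$ is shallow, \eqref{eq:q} implies that $Q$ avoids $N_e\setminus T$ with probability at least $1/2$. Therefore
\begin{equation}\label{eq:first}
\E\sum_{(e,T)}Y(e,T)\ge\sigma|w|/2.
\end{equation}

Two pairs can both be active only if $T\cup T'\subseteq Q\setminus R'$. Hence
\[
\E[Y(e,T)Y(e',T')]\le\sigma^2w(e,T)w(e',T')\prod_{v\in T\cap T'}\frac2{q_v}.
\]
Fix $(e,T)$ and $z\in T$, and group the pairs $(e',T')$ containing $z$ by $J=T\cap T'$. There are at most $k^r$ choices of $J$ with $|J|=r+1$. By \eqref{eq:codegree}, \eqref{eq:q}, and the choice of $\Lambda$,
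\[
\sum_{J:\,z\in J\subseteq T}w(J)\prod_{v\in J}\frac2{q_v}
\le\frac{2c(z)}\sigma+c(z)\sum_{r\ge1}\frac{k^r(64k^2M^2)^{r+1}}{\Lambda^r}
\le\frac{3c(z)}\sigma.
\]
It follows that $\E\ell(z)^2\le3\sigma w(z)c(z)$, and so
\begin{equation}\label{eq:second}
\E\sum_z\frac{\ell(z)^2}{c(z)}\le3\sigma k|w|.
\end{equation}

Each active pair gives an element of the sub-instance missed by $R'$, so $x'(T)\ge1$. Cauchy--Schwarz, \eqref{eq:cover}, and \eqref{eq:second} now yield
\[
\E\sum_{(e,T)}Y(e,T)\le\E\sum_z\ell(z)x'_z
\le\sqrt{3\sigma k|w|\cdot\frac{3\sigma|w|}{40k}}<\frac{\sigma|w|}2.
\]
This contradicts \eqref{eq:first} and proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The algorithm has layers $j=1,\dots,\lceil\log_2m\rceil$. Each layer has its own copy of the fractional algorithm (F1) and its own independent exponential thresholds. Every request starts in layer $1$. On receiving a request $e$, layer $j$ does the following.
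\begin{enumerate}
\item It gives $e$ to its fractional algorithm, obtaining an updated vector $x$.
\item It buys every set $i$ with $2^jx_i\ge\min\{1,\theta_i\}$.
\item If the sets bought by this layer do not cover $e$, it passes $e$ to layer $j+1$.
\end{enumerate}
The last layer covers every request it receives, because some $i\in e$ has $x_i\ge1/m$. The algorithm is thus feasible and runs in polynomial time.

Let $L_j$ be the fractional optimum of the requests reaching layer $j$. Then $L_1=\LP$ and $L_{j+1}\le L_j$. Condition on the thresholds of the earlier layers. This fixes the input and the fractional solutions of layer $j$. Its final vector costs at most $\alpha L_j$, so its expected purchases cost at most $2^j\alpha L_j$.

There are two conditions under which the conditional expectation of $L_{j+1}$ is at most $L_j/4$. The first is $2^j\ge C_2gd\log(16g\alpha)$, by Lemma~\ref{lem:online} with $M=16\alpha$. The second is $2^j\ge\log(4n_0)$, where $n_0\le n$ is the number of distinct incidence patterns. Indeed, each pattern is passed on with probability at most $\exp(-2^j)$, and its cheapest set costs at most $L_j$.

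Let $K^\star$ be the smaller of these two thresholds. The total expected cost is at most
\[
\alpha\sum_j2^j\,\E L_j=O(\alpha K^\star)\cdot\LP.
\]
We always have $K^\star=O(\log(2n))$. If $g\le\log m$, the first threshold is $O(gd\log\log m)$. If $g>\log m$, then (F2) bounds the second by $O(d\log m)=O(gd)$.
\end{proof}

\subsection{Polynomial Time per Request}

For the remaining two theorems, costs are one. We use the algorithm just analyzed as a \emph{backup}. If $n'$ requests are forwarded to it, independently of its random choices, it pays $O(\OPT\log m\log(n'+1))$ in expectation.

The backup needs only $\mathrm{poly}(m)$ memory and time per request. For unit costs, (F1) can be implemented by starting with $x_i=1/m$ and doubling the coordinates in $e$ while $x(e)<1$. Each coordinate has $O(\log m)$ possible values, and it suffices to store the first value that triggers a purchase.

No algorithm pays more than $m$, and $\min\{\OPT\log^2m,\,m/\OPT\}\le\sqrt m\log m$. For both theorems, it therefore suffices to bound the expected cost by $O(\OPT^2\log^2m)$. A \emph{candidate of size $k$} is a $k$-tuple of sets, with repetitions allowed.

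\begin{proof}[Proof of Theorem~\ref{thm:time}]
The algorithm has stages $k=1,2,4,\dots$. In stage $k$, put $N=m^k$ and divide the requests into blocks of length $N$.

During block $0$, forward all requests to the backup. At the same time, list the $N$ candidates in uniformly random order, performing one insertion and random swap per request. All candidates are initially \emph{live}. At the end of this block, buy the first candidate and make it \emph{current}.

In each later block, forward the requests missed by the current candidate. Also store the request at a uniformly chosen position of the block. During the following block, scan the candidate list, one entry per request, and kill every candidate that misses the stored request. At the end of the scan, buy the first live candidate and make it current. If no candidate is live, start the next stage.

A stage with $k\ge\OPT$ never ends, so $k<2\OPT\le2m$ throughout. Each request takes $\mathrm{poly}(m)$ time.

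Condition on the start of a stage. The times at which candidates die are independent of their order in the list. Rank the candidates from last to first to die, breaking ties by a fixed rule. The candidate of rank $a$ can become current only if it precedes all $a-1$ better-ranked candidates, which has probability $1/a$. Thus the stage buys $O(\log N)$ distinct candidates in expectation. Summed over stages, they cost $O(\OPT^2\log m)$.

To count forwarded requests, fix a candidate $W$. Let $a_b$ be the number of requests it misses in block $b\ge1$, continuing the blocks to the end of the input. Let $\tau$ be the first block whose sampled request it misses, or $\infty$ if there is none. Since $\Pr[\tau=b\mid\tau\ge b]=a_b/N$,
\[
\E\sum_{b\le\tau}a_b=N\sum_b\Pr[\tau=b]\le N.
\]
The candidate is dead after block $\tau+1$, so it causes at most $2N$ forwarded requests in expectation. Including block $0$, the stage forwards at most $3N^2$ requests in expectation. Hence $\E n'\le m^{O(\OPT)}$. By Jensen's inequality, the backup pays $O(\OPT^2\log^2m)$ in expectation.
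\end{proof}

\subsection{Random Order with Bounded Space}

In random order we can dispense with the list of dead candidates. A candidate that fails early is very likely to fail all sufficiently long later tests.

\begin{proof}[Proof of Theorem~\ref{thm:space}]
Epoch $j\ge0$ consists of positions $2^j,\dots,2^{j+1}-1$. Run the following tests in parallel for all powers of two $k<2m$, writing $N=m^k$. In each epoch, assign the $N$ candidates consecutive disjoint windows of length $\lfloor2^j/N\rfloor$. A candidate \emph{passes} if it covers all requests in its window. Keep one uniformly random passing candidate by reservoir sampling. If the windows are empty, draw a uniform candidate directly. All tests together need $\mathrm{poly}(m)$ bits and a position counter.

A \emph{selection} takes place at the end of an epoch. It finds the smallest $k$ with a passing candidate, buys the sampled candidate of that size, and makes it current. Such a $k<2\OPT$ always exists. Forward the first request to the backup, and make a selection after epoch $0$. From then on, forward each request missed by the current candidate. If the current candidate has size $k$ and its first miss since selection occurs in epoch $j$, make the next selection after epoch $j+\lceil8\log_2N\rceil$.

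For a candidate $W$ that misses $u$ of the $n$ requests, put $L_W=n/u$, with $L_W=\infty$ if $u=0$. Call the arrival order \emph{good} if every candidate $W$, of every size $k$, satisfies:
\begin{enumerate}
\item[(a)] $W$ covers all requests at positions at most $L_W/N^4$;
\item[(b)] $W$ fails in every complete epoch $j$ with $2^j\ge L_WN^3$.
\end{enumerate}
For fixed $W$, condition (a) fails with probability at most $N^{-4}$. In an epoch as in (b), $W$ passes with probability at most $\exp(-2^j/(2NL_W))$. These probabilities sum to at most $2\exp(-N^2/2)\le N^{-4}$. A union bound shows that the order is good except with probability $O(m^{-3})$. Other orders contribute $O(1)$ to the expected cost.

Fix a good order and a size $k$. Let $\mathcal P_i$ be the candidates of this size that pass in epoch $i$. Suppose $W$ is selected from $\mathcal P_i$ and next misses a request in epoch $j>i$. By (a), $L_W<2^{j+1}N^4$. Any later selection occurs after an epoch $i'$ with $2^{i'}\ge2^jN^8$. By (b), every $W'\in\mathcal P_{i'}$ has
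\[
L_{W'}>2^{i'}/N^3\ge2^{j+1}N^4.
\]
By (a), such a candidate also passed in epoch $i$. Therefore
\[
\mathcal P_{i'}\subseteq\{W'\in\mathcal P_i:L_{W'}>L_W\}.
\]
Given the earlier selections, $W$ is uniform in $\mathcal P_i$, so the family on the right has expected size at most $|\mathcal P_i|/2$. The probability of more than $t$ selections of size $k$ is thus at most $N2^{-t}$. Their expected number is $O(\log N)$, and all selections together cost $O(\OPT^2\log m)$ in expectation.

It remains to count forwarded requests. On a good order, a selected candidate $W$ with finite $L_W$ was selected before the first epoch $j$ with $2^j\ge L_WN^3$. It misses a request by the end of that epoch, unless the input ends first. It is therefore never current beyond position $8L_WN^{11}$. Over a uniformly random order, the expected number of its misses up to that position is at most $8N^{11}$. Summing over candidates of size less than $2\OPT$ gives $\E[n'\mathbf1_{\mathrm{good}}]\le m^{O(\OPT)}$. Jensen's inequality again bounds the expected backup cost by $O(\OPT^2\log^2m)$.
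\end{proof}

\section{Discussion and Open Questions}\label{sec:discussion}

Theorem~\ref{thm:main} places a condition on every lower-bound construction for randomized online set cover. To force a ratio of $\rho\log m\log\log m$ with unit costs, the set system must contain a sub-instance with integrality gap $\Omega(\sqrt\rho)$. This holds even if the full request sequence has no integrality gap.

The offline bound of Theorem~\ref{thm:offline} is optimal relative to the LP, up to a constant that we have not tried to optimize. The online bound falls short of the natural target in two ways. The factor $d$ comes from the $\eps$-net argument in Lemma~\ref{lem:tuples}. The factor $\log\log m$ arises because each layer must offset the competitive ratio of its fractional algorithm.

\begin{question}
Does online set cover admit a randomized $O(g\log m)$-competitive algorithm? In particular, is $O(\log m)$ possible for all balanced matrices?
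\end{question}

\paragraph{Deterministic algorithms.}
Our layers rely on the input being independent of their thresholds. We do not know whether Theorem~\ref{thm:main} has a deterministic counterpart when the set system is given in advance.

\paragraph{Time and space.}
Theorem~\ref{thm:time} is within a factor $O(\log m)$ of the $\Omega(\sqrt m)$ lower bound of~\cite{DN26}. A separation between polynomial and unlimited time within that factor remains possible. Theorem~\ref{thm:space} is within the same factor of their random-order lower bound with element copies, for which $\log n=O(m^{3/2})$.

\end{document}
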